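\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\normalfont(\alph*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\net}{\mathcal{N}}
\newcommand{\cyc}{\mathcal{C}}

\title{Limit sets of trajectories near robust heteroclinic networks\\ on three-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brannath conjectured in 1994 that a trajectory of a flow on the tetrahedron cannot accumulate on more than one cycle of a heteroclinic network. Groothuizen Dijkema, Kirk, and Postlethwaite confirmed this for the leading-order return maps of three networks with four equilibria and negative globally transverse eigenvalues. In this paper, we settle the question for all robust networks. For a \(C^2\) vector field on any simple three-dimensional polytope, we prove that an \(\omega\)-limit set in a robust network is an equilibrium or a \textit{circuit}, a closed path that repeats no connection. We also bound the number of times a nearby trajectory can switch between circuits. No condition on transverse eigenvalues or resonances is needed. On the tetrahedron, the conjecture follows for all robust networks with at most four equilibria, and for all robust networks of replicator equations. With five equilibria, it fails for an open set of vector fields. The largest possible number of cycles in such a limit set is four. Finally, we show that the restriction to circuits fails for \(C^1\) vector fields and for networks that are not robust, and we classify all boundary limit sets under generic conditions.
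\end{abstract}

\section{Introduction}

In a model of competing species or strategies, a type that is absent remains absent. The faces of the state space are therefore invariant, and connections between saddles within these faces can survive perturbations. Such connections may close up into heteroclinic cycles, and several cycles may join to form a network. A basic question is whether a trajectory attracted to a network must eventually settle on one cycle. In \(\R^5\) and \(\R^6\), it need not \cite{PD,PR}.

On the tetrahedron, and near the corresponding networks in \(\R^4\), there is less room. Kirk and Silber \cite{KS} studied two cycles with a common connection, and found that a trajectory changes cycle at most once. Brannath \cite{Br} asked whether an \(\omega\)-limit set can contain more than one heteroclinic cycle, and conjectured that a general argument excludes this for networks on the tetrahedron.

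Groothuizen Dijkema, Kirk, and Postlethwaite \cite{GKP} answered this question for the Kirk--Silber, \(\Delta\)-clique, and tournament networks. They reduced the leading-order return map to an increasing map of an interval, the \textit{projected map}; a related reduction appears in \cite{PeR}. Their analysis assumes that globally transverse eigenvalues are negative, and its comparison with the flow excludes orbits of the projected map that converge to a switching manifold.

In this paper, we give a general argument that applies to the flow itself. It covers every robust network on a simple three-dimensional polytope, as well as the networks in \(\R^4\) just mentioned, for all eigenvalues compatible with the network. Theorem~\ref{thm:main} shows that a trajectory asymptotic to the network converges to an equilibrium or to one circuit. If all equilibria are vertices, the circuit is a cycle, and a trajectory near a network with \(V\) equilibria and \(E\) connections switches at most \(E-V\) times.

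When equilibria also lie inside edges, a circuit can contain several cycles. Theorem~\ref{thm:tet} shows that on the tetrahedron it contains at most four, and that this number is attained by an open set of trajectories for an open set of vector fields. Thus Brannath's conjecture is false as a statement about all robust networks on the tetrahedron. It is true for replicator equations, and five is the least number of equilibria in a robust counterexample. Our examples alternate between equilibria with one and two non-zero coordinates, as do cycles studied in \cite{CR}. The whole network is visited in the limit, which is the kind of behaviour discussed under the name of visibility in \cite{CPR}.

The proof uses transition matrices \cite{Ho,KM}, whose action along the edges of a polytope was developed in \cite{ADP}. Its main step says that two paths followed by trajectories cannot cross. This extends the monotonicity observed in \cite{GKP}, and the results of Aguiar \cite{Ag} and of Castro and Lohse \cite{CL}, who use nested cusps to exclude one of the four routes along a common connection or chain of connections. See also \cite{CG}.

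The closest work on general limit sets is that of Alonso-Gonz\'alez, Cano, and Rosas \cite{ACR}. They use Poincar\'e--Bendixson traps to study analytic flows on three-manifolds with corners, under Morse--Smale conditions that include non-resonance. Theorem~2 of their preprint states that a boundary limit set is then a point or a simple closed curve. Theorem~\ref{thm:main} needs neither analyticity nor non-resonance. Moreover, our examples form an open set, so on the tetrahedron no generic hypothesis can force a simple closed curve. We therefore do not use their theorem. Instead, we prove a version with circuits, Theorem~\ref{thm:generic}, under hypotheses modelled on theirs.

Section~\ref{sec:prelim} contains definitions, and section~\ref{sec:maps} proves the absence of crossings. We analyse robust networks and construct the examples in section~\ref{sec:analysis}. Section~\ref{sec:generic} treats arbitrary limit sets in the boundary, and section~\ref{sec:disc} discusses what remains open. Some local estimates are deferred to Appendix~\ref{app}.

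\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Heteroclinic cycles, circuits, and networks}

Let \(P\subset\R^3\) be a convex polytope that is \textit{simple}, meaning that three faces meet at each vertex. Write \(P=\bigcap_j\{x_j\geq0\}\), where the affine function \(x_j\) vanishes on face \(j\). Let \(F\) be a vector field tangent to every face, with flow \(\phi_t\). Unless stated otherwise, \(F\) is \(C^2\). Then
\begin{equation}\label{eq:ode}
 \dot x_j=x_jf_j(x),
\end{equation}
where each \(f_j\) is \(C^1\). We put \(Y_j=-\log x_j\), so that \(\dot Y_j=-f_j\). If an equilibrium \(p\) lies on face \(j\), then \(f_j(p)\) is its eigenvalue transverse to that face.

On the tetrahedron, \(x_1,\dots,x_4\) are barycentric coordinates, and \(\xi_j\) is the vertex \(x_j=1\). A \textit{replicator equation} has \(f_j=(Ax)_j-x\cdot Ax\) for some matrix \(A\).

A \textit{connection} is a non-constant trajectory in \(\partial P\) that converges to a hyperbolic saddle in each direction of time. It is an \textit{edge connection} if it lies in an edge, and a \textit{face connection} otherwise. A face connection is a \textit{sink connection} if it ends at a sink of the flow restricted to its closed face, and a \textit{source connection} if it starts at a source of that flow. It may be both. A \textit{path} is a sequence of connections, each starting where the previous one ends.

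\begin{definition}
A \textit{circuit} is a closed path with no repeated connection, and a \textit{cycle} is a closed path with no repeated equilibrium. We identify each with the union of its connections and equilibria. A \textit{network} is a connected finite union of cycles. It is \textit{robust} if all its face connections are sink connections.
\end{definition}

An edge connection always ends at a sink of its edge. The definition therefore includes all networks that are robust in the usual saddle--sink sense \cite{KM}. We call an equilibrium a \textit{crossroads} of a set of connections if at least two of them arrive there and at least two leave.

\begin{lemma}\label{lem:local}
A crossroads is not a vertex. It has exactly two incoming and two outgoing connections, which alternate around it. In a robust network, no equilibrium lies in an open face, and every edge connection starts at a vertex. A crossroads of a robust network receives a connection from each end of its edge, and sends one into each adjacent face.
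\end{lemma}

\begin{proof}
A saddle \(p\) has a one-dimensional stable or unstable manifold. If \(p\) is a vertex, this manifold has only one branch in \(P\). The same is true if \(p\) lies inside the edge between faces \(i\) and \(j\) and \(f_i(p)f_j(p)<0\). If \(f_i(p)f_j(p)>0\), this manifold lies in the edge, and the other invariant manifold meets each adjacent face in one trajectory. If \(p\) lies in an open face and has incoming and outgoing connections, it is a saddle of that face. This proves the first two statements.

An equilibrium of a robust network is a sink in the edge or face of an incoming connection. If it lay in an open face, it would have no outgoing connection. If it lies in an open edge, it attracts along that edge. The remaining statements follow.
\end{proof}

We also consider \eqref{eq:ode} on the non-negative orthant of \(\R^4\). There, a network is \textit{axial} if its equilibria are hyperbolic saddles \(\xi_j\) on distinct positive coordinate axes, and each connection \(\xi_j\to\xi_k\) lies in the \((x_j,x_k)\)-plane, in which \(\xi_k\) is a sink. Each equilibrium attracts along its axis, so each plane contains at most one connection. We draw an axial network on the edges of a tetrahedron, and regard its equilibria as vertices and its connections as edge connections. No invariant sphere is assumed. The three networks of \cite{GKP} are axial: they have four equilibria and five, five, and six connections, respectively.

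\subsection{Itineraries, switches, and crossings}

Let \(\net\) be a finite union of connections and their equilibria. On each connection \(\gamma\), choose a point \(z_\gamma\) and a small compact cross-section \(H_\gamma\) centred there. We take these sections to be disjoint, with \(H_\gamma\cap\net=\{z_\gamma\}\). The \textit{itinerary} of a trajectory segment lists, in order, the connections whose sections it meets.

We regard \(\net\) as a directed graph on the oriented sphere \(\partial P\). Form a graph \(G\) by replacing each crossroads with a small quadrilateral. Its corners are attached to the four connections, and its sides are directed from the incoming connections to the outgoing ones. Every node of \(G\) has at most one incoming arc or at most one outgoing arc. Paths in \(\net\) lift uniquely to \(G\), and circuits of \(\net\) correspond to cycles of \(G\). Without crossroads, \(G=\net\).

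\begin{definition}
A \textit{switch} of a path is an occurrence, in its lift to \(G\), of a subpath \(\gamma_1\dots\gamma_m b\), where \(\gamma_1\dots\gamma_m\) is a cycle and \(b\neq\gamma_1\).
\end{definition}

Thus a switch occurs whenever a path completes a circuit and then leaves it. For axial networks, every switch in the sense of \cite{GKP} contains one.

Cutting the cyclic order at \(\gamma\) orders the connections arriving at the start of \(\gamma\) from left to right, as seen when travelling along \(\gamma\). The connections leaving the end of \(\gamma\) are ordered in the same way.

\begin{definition}
Two paths \(a\pi b\) and \(a'\pi b'\), with a non-empty common part \(\pi\), \textit{cross} if \(a\) is to the left of \(a'\) and \(b\) is to the right of \(b'\), or vice versa.
\end{definition}

The same definition applies in \(G\). There, the common part of a crossing cannot begin or end with a side of a quadrilateral. Each such side has a unique predecessor and a unique successor. Hence a crossing between lifted paths gives a crossing between the original paths.

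\section{Transition matrices and the order of trajectories}\label{sec:maps}

In this section, we show that the paths followed by trajectories near a robust network cannot cross. To include resonant eigenvalues, we keep the constant terms of the return maps in logarithmic coordinates. All statements also apply to axial networks.

\subsection{Passages near an equilibrium}

A \textit{passage} from \(z\) to \(z'\) through a hyperbolic saddle \(p\) is a sequence of interior trajectory segments \(x^k(t)\), \(0\leq t\leq T_k\), with \(T_k\to\infty\), \(x^k(0)\to z\), \(x^k(T_k)\to z'\), and
\begin{equation}\label{eq:est}
 |x^k(t)-p|\leq C\bigl(e^{-\beta t}+e^{-\beta(T_k-t)}\bigr)
\end{equation}
for some \(C,\beta>0\) independent of \(k\). A path \(\gamma_0\dots\gamma_n\) is \textit{realisable} if some sequence of trajectory segments consists of consecutive passages from \(z_{\gamma_{i-1}}\) to \(z_{\gamma_i}\), for \(i=1,\dots,n\). This property does not depend on the marked points.

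\begin{lemma}\label{lem:pass}
Let \(F\) be \(C^1\).
\begin{enumerate}
\item For any passage and any Lipschitz function \(g\) with \(g(p)=0\),
\[
 \int_0^{T_k}g(x^k(t))\,dt\longrightarrow\int_0^\infty g(\phi_tz)\,dt+\int_{-\infty}^0g(\phi_tz')\,dt.
\]
\item Let \(B\) be a sufficiently small closed neighbourhood of \(p\), and let interior points \(z^k\) converge to \(z\neq p\). Suppose that the trajectory of \(z\) stays in the interior of \(B\) from some time on, while that of each \(z^k\) is outside \(B\) at a later time. Then a subsequence of these trajectories gives a passage from \(z\) to some \(z'\in W^u(p)\setminus\{p\}\). We may replace \(z'\) by any point of its trajectory.
\item Given \(\net\) and an integer \(L\), there is a neighbourhood \(U\) of \(\net\) such that every string of at most \(L\) consecutive terms in the itinerary of a segment in \(U\) is a realisable path.
\end{enumerate}
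\end{lemma}

The proof is in Appendix~\ref{app}. In (b), interior trajectories must leave \(B\) if \(f_j(p)>0\) for some face \(j\) containing \(p\). When \(f_j\) is Lipschitz, (a) gives
\begin{equation}\label{eq:log}
 Y_j(x^k(T_k))=Y_j(x^k(0))-f_j(p)T_k+\text{const}+o(1),
\end{equation}
where the constant depends only on \(j\), \(z\), and \(z'\).

\subsection{Transition matrices}

For an edge connection with face \(l\) on its left and face \(r\) on its right, write \(Y=(Y_l,Y_r)\). Two consecutive edge connections meet at a vertex \(p\). Let \(j\) be the third face at \(p\). The faces to the left and right of the second connection are either \((l,j)\) or \((j,r)\).

In the first case, \(f_r(p)>0>f_j(p)\). Along a passage, both \(Y_j(x^k(0))\) and \(Y_r(x^k(T_k))\) converge. We solve \eqref{eq:log} with index \(r\) for \(T_k\), and substitute in the other two equations. The second case is symmetric. Up to a constant and \(o(1)\), the passage multiplies \(Y\) by
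\begin{equation}\label{eq:mat}
 \begin{pmatrix}1&-f_l/f_r\\0&-f_j/f_r\end{pmatrix}
 \qquad\text{or}\qquad
 \begin{pmatrix}-f_j/f_l&0\\-f_r/f_l&1\end{pmatrix},
\end{equation}
respectively, evaluated at \(p\). In each case the determinant is positive, whatever the sign of the transverse eigenvalue.

Now fix a path \(\pi=\gamma_1\dots\gamma_n\) of edge connections from \(p\) to \(q\). Let \(M\) be the product of the \(n-1\) matrices \eqref{eq:mat} along it. Define
\[
 \mathbf c=-(f_l(p),f_r(p)),\qquad \mathbf e=(f_l(q),f_r(q)),
\]
using the faces of \(\gamma_1\) for \(\mathbf c\), and those of \(\gamma_n\) for \(\mathbf e\). For the rest of this subsection, assume that both vectors have positive entries. By the proof of Lemma~\ref{lem:local}, this holds for \(\mathbf c\) if \(p\) has two incoming connections, and for \(\mathbf e\) if \(q\) has two outgoing connections.

For a connection \(a\) arriving at \(p\), and a connection \(b\) leaving \(q\), set
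\[
 \sigma(a)=\lim_{t\to\infty}\det(\mathbf c,Y(\phi_tz_a)),\qquad
 \tau(b)=\lim_{t\to-\infty}\det(\mathbf e,Y(\phi_tz_b)),
\]
with the same convention about faces. The value is \(-\infty\) for a connection in the left face, and \(+\infty\) for one in the right face.

\begin{lemma}\label{lem:order}
The functions \(\sigma\) and \(\tau\) are well defined and increase strictly from left to right. The value \(\sigma(a)\) is finite exactly when \(a\) is a sink connection, and \(\tau(b)\) is finite exactly when \(b\) is a source connection.
\end{lemma}

\begin{proof}
By time reversal, it suffices to consider \(\sigma\). Each of the faces \(l\) and \(r\) contains just one trajectory converging to \(p\), and these are the leftmost and rightmost. Any other incoming connection lies inside the third face at a vertex \(p\), and is a sink connection. Along it, the derivative of \(\det(\mathbf c,Y)\) is \(c_rf_l-c_lf_r\). This vanishes at \(p\) and so decays exponentially. Hence \(\sigma\) is finite.

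Near \(p\), these sink connections are graphs \(Y_r=u(Y_l)\) of solutions of \(dY_r/dY_l=f_r/f_l\). The right-hand side is a positive \(C^1\) function of \((e^{-Y_l},e^{-Y_r})\). If the graph of \(u\) is to the left of that of \(\tilde u\), then \(u<\tilde u\), and
\[
 \left|\frac{d}{dY_l}\log(\tilde u-u)\right|\leq Ce^{-u}.
\]
Since \(u\) grows linearly, this bound is integrable. Thus \(\tilde u-u\) has a positive limit, as required.
\end{proof}

Suppose that \(a\pi b\) is realisable, and let \(Y^k\) be the value of \(Y\) at the end of the first passage. All entries of \(Y^k\) and \(MY^k\) tend to infinity. Applying Lemma~\ref{lem:pass}(a) to the derivatives of the two determinants gives
\begin{equation}\label{eq:lim}
 \det(\mathbf c,Y^k)\to\sigma(a)+\kappa,\qquad
 \det(\mathbf e,MY^k)\to\tau(b)+\kappa'.
\end{equation}
The finite constants \(\kappa\) and \(\kappa'\) depend on \(\pi\), but not on \(a\) or \(b\).

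\begin{lemma}\label{lem:mono}
Suppose that \(a\pi b\) and \(a'\pi b'\) are realisable, with \(\sigma(a)\leq\sigma(a')\), \(\sigma(a)<\infty\), and \(\sigma(a')>-\infty\). Then \(\tau(b)\leq\tau(b')\).
\end{lemma}

\begin{proof}
Suppose that \(\tau(b)>\tau(b')\), so that \(\tau(b)>-\infty\) and \(\tau(b')<\infty\). Let \(y\) and \(y'\) be limit points of \(Y^k/|Y^k|\) for the two paths. The vectors \(y,y',My,My'\) are non-zero and non-negative. By \eqref{eq:lim},
\[
 \det(\mathbf c,y)\leq0\leq\det(\mathbf c,y'),\qquad
 \det(\mathbf e,My')\leq0\leq\det(\mathbf e,My).
\]
The first pair of inequalities gives \(\det(y,y')\geq0\), with equality only if both vectors are parallel to \(\mathbf c\). The second gives \(\det(My,My')\leq0\), with equality only if both are parallel to \(\mathbf e\). Since \(\det M>0\), equality holds in both. Hence \(M\mathbf c=\lambda\mathbf e\) for some \(\lambda>0\).

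It follows that \(\det(\mathbf e,MY)=\mu\det(\mathbf c,Y)\) for all \(Y\), where \(\mu=\det M/\lambda>0\). Using \eqref{eq:lim} again,
\[
 \tau(b)+\kappa'=\mu(\sigma(a)+\kappa)\leq\mu(\sigma(a')+\kappa)=\tau(b')+\kappa',
\]
a contradiction.
\end{proof}

\subsection{Absence of crossings}

\begin{proposition}\label{prop:cross}
Two realisable paths \(a\pi b\) and \(a'\pi b'\) do not cross if \(\pi\) has no face connection, if its last face connection is a sink connection, or if its first face connection is a source connection. In particular, realisable paths in a robust network never cross.
\end{proposition}

\begin{proof}
We may assume that \(a\neq a'\) and \(b\neq b'\). The first case follows from Lemmas~\ref{lem:order} and~\ref{lem:mono}.

In the second case, let \(d\) be the last face connection of \(\pi\). Its end point has only one outgoing connection. Since \(b\neq b'\), the part \(\pi_0\) of \(\pi\) after \(d\) is non-empty. It consists of edge connections, and starts at a vertex with \(\mathbf c>0\) and \(\sigma(d)\) finite. Apply Lemma~\ref{lem:mono} to \(d\pi_0b\) and \(d\pi_0b'\), in both orders. This gives \(\tau(b)=\tau(b')\), and so \(b=b'\), a contradiction. The third case follows by reversing time.
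\end{proof}

\section{Analysis of robust networks}\label{sec:analysis}

\subsection{Networks on polytopes and axial networks in \(\R^4\)}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let \(\net\) be a robust network of a \(C^2\) vector field on a simple three-dimensional polytope, or an axial network of a \(C^2\) vector field in \(\R^4\). Suppose that it has \(V\) equilibria, \(E\) connections, and \(X\) crossroads.
\begin{enumerate}
\item There is a neighbourhood \(U\) of \(\net\) in which the itinerary of every trajectory segment has at most \(E-V+X\) switches. A cycle of \(G\) that is left in a switch is never completed again.
\item The \(\omega\)-limit set of a trajectory asymptotic to \(\net\) is an equilibrium or a circuit. In the second case, the itinerary eventually repeats that circuit.
\item If all equilibria are vertices, or if \(\net\) is axial, then \(X=0\) and every circuit is a cycle.
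\end{enumerate}
\end{theorem}

For the Kirk--Silber, \(\Delta\)-clique, and tournament networks, the bounds in (a) are \(1\), \(1\), and \(2\). These are the numbers of switches found in \cite{KS,GKP}. The proof uses two lemmas about graphs on the sphere.

\begin{lemma}\label{lem:jordan}
Let \(\cyc=\gamma_1\dots\gamma_m\) be a cycle of \(G\), and let \(\gamma_1\dots\gamma_mb\) be a path with \(b\neq\gamma_1\). Let \(W\) be a path whose first arc lies on the same side of \(\cyc\) as \(b\), and whose last arc is \(\gamma_1\) or lies on the other side. Then a subpath of \(W\) crosses a subpath of \(\gamma_1\dots\gamma_mb\).
\end{lemma}

\begin{proof}
We may assume that \(b\) lies to the left of the Jordan curve \(\cyc\). Let \(v\) be the start of \(\gamma_1\). It has two outgoing arcs, so \(\gamma_m\) is its only incoming arc. Let \(d\) be the first arc of \(W\) that equals \(\gamma_1\) or lies to the right of \(\cyc\), and let \(a\) be the last arc before \(d\) that lies to the left.

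The end of \(a\) is a node of \(\cyc\) with two incoming arcs. It is therefore not \(v\), and its only outgoing arc belongs to \(\cyc\). Hence \(W\) contains \(a\gamma_i\dots\gamma_jd\) for some \(2\leq i\leq j\leq m\). Put \(d'=\gamma_{j+1}\) if \(j<m\), and \(d'=b\) if \(j=m\). Then \(a\) is to the left of \(\gamma_{i-1}\), and \(d\) is to the right of \(d'\). So this subpath crosses \(\gamma_{i-1}\gamma_i\dots\gamma_jd'\).
\end{proof}

\begin{lemma}\label{lem:count}
Consider a path in a union of \(E\) connections, and suppose that no two of its subpaths of length at most \(E+2\) cross. After a switch \(\gamma_1\dots\gamma_mb\), the arc \(\gamma_1\) never occurs again. At a node of \(G\) with \(d\geq1\) outgoing arcs, there are at most \(d-1\) switches. If the path is infinite, it eventually repeats one circuit.
\end{lemma}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:jordan} to the part of the path from \(b\) to a later occurrence of \(\gamma_1\). The common part of the resulting crossing contains at most \(E\) connections, contrary to the hypothesis.

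Say that this switch \textit{closes} \(\gamma_1\). A later switch cannot close the same arc. Its cycle would have to begin before this occurrence of \(b\), and so would contain two arcs, \(\gamma_1\) and \(b\), that leave the same node. Also, the arc taken at the last switch at a node is never closed. This proves the second statement.

After its last switch, an infinite path repeats a node, and so completes a cycle of \(G\). It cannot leave that cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose \(U\) by Lemma~\ref{lem:pass}(c), with \(L=E+2\). By Proposition~\ref{prop:cross}, Lemma~\ref{lem:count} applies to every itinerary in \(U\). The graph \(G\) has \(E+4X\) arcs and \(V+3X\) nodes. Summing over the nodes proves (a).

A trajectory asymptotic to \(\net\) eventually stays in \(U\). A connection lies in its \(\omega\)-limit set exactly when it occurs infinitely often in the itinerary. The limit set is connected. It is therefore an equilibrium if the itinerary is finite, and otherwise it is the circuit given by Lemma~\ref{lem:count}. This proves (b). An equilibrium repeated in a circuit is a crossroads, so (c) follows from Lemma~\ref{lem:local}.
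\end{proof}

\subsection{Networks on the tetrahedron}

We now determine how many cycles a limit set can contain.

\begin{theorem}\label{thm:tet}
Consider \(C^2\) vector fields on the tetrahedron that are tangent to its faces.
\begin{enumerate}
\item An \(\omega\)-limit set in a robust network contains at most four cycles.
\item It contains at most one cycle if the network has at most four equilibria, or if the vector field is a replicator equation.
\item For a non-empty open set of vector fields, a robust network with six equilibria and four cycles is the \(\omega\)-limit set of every point in a non-empty open set. The same holds for a robust network with five equilibria and two cycles.
\end{enumerate}
\end{theorem}

\subsubsection{Upper bounds}\label{sec:upper}

By Theorem~\ref{thm:main}, it suffices to prove (a) and (b) for a robust circuit \(\cyc\). Each crossroads of \(\cyc\) receives connections from both ends of its edge, while each vertex has at most one outgoing connection in \(\cyc\). So the crossroads lie on disjoint edges, and there are at most two. With none, \(\cyc\) is a cycle. With one, it contains two cycles. With two, \(q\) and \(q'\), it contains three or four cycles, according as the cyclic order of visits is \(qqq'q'\) or \(qq'qq'\). This proves (a).

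For (b), suppose that \(\cyc\) has a crossroads \(q\), say on the edge \([\xi_3,\xi_4]\). Its outgoing connections end at a sink \(p\) of the face \(\xi_1\xi_3\xi_4\), and a sink \(p'\) of the face \(\xi_2\xi_3\xi_4\). None of \(q,\xi_3,\xi_4\) is a sink in either face, and a saddle cannot be a sink in both. Hence \(\cyc\) has at least five equilibria.

Now let \(F\) be a replicator equation. Adding constants to the columns of \(A\), we may assume that \(a_{jj}=0\), so that \(f_i(\xi_j)=a_{ij}\). An equilibrium \(\eta_{ij}\) of \(\cyc\) inside \([\xi_i,\xi_j]\) attracts along that edge. It is therefore the only equilibrium in the open edge, and \(a_{ij},a_{ji}>0\). Note also that a vertex of \(\cyc\) with two positive eigenvalues must receive an edge connection from the remaining vertex.

Suppose first that \(p\) or \(p'\) is not a vertex. After relabelling, \(p=\eta_{13}\). Then \(a_{13},a_{43}>0\), so \(\cyc\) contains the edge connection \(\xi_2\to\xi_3\). This excludes \(p'=\xi_2\) and \(p'=\eta_{23}\), so \(p'=\eta_{24}\). In the same way, \(\cyc\) contains \(\xi_1\to\xi_4\). Now \(a_{31},a_{41},a_{32},a_{42}\) are all positive. So the edge \([\xi_1,\xi_2]\) carries both \(\xi_2\to\xi_1\) and \(\xi_1\to\xi_2\), which is impossible.

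The remaining case is \(p=\xi_1\) and \(p'=\xi_2\). Then \(a_{31},a_{41},a_{32},a_{42}\) are all negative, and both vertices connect to \(\eta_{12}\), which is a second crossroads. Its connection in the face \(\xi_1\xi_2\xi_3\) can only end at \(\xi_3\), so \(a_{13}<0\). Similarly, \(a_{14}<0\). But then
\[
 f_1(q)=a_{13}q_3+a_{14}q_4-(a_{34}+a_{43})q_3q_4<0,
\]
contradicting the existence of \(q\to p\). This proves (b).

\subsubsection{An example with four cycles}

Taking indices modulo \(4\), consider
\begin{equation}\label{eq:six}
 \dot x_j=x_j\Bigl(g_j-\sum_ix_ig_i\Bigr),\qquad
 g_j=3x_j+2x_{j-1}+4x_{j+2}+1000\,x_{j-1}x_{j+1}.
\end{equation}
This system is invariant under cyclic permutation of the coordinates. At \(\xi_1\), we have \((f_2,f_3,f_4)=(-1,1,-3)\). On the edge \([\xi_1,\xi_3]\), we have \(g_3-g_1=x_1-x_3\), so both vertices connect to the midpoint \(\eta_{13}\). This is a hyperbolic saddle with \(f_2=f_4=495/2\).

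We claim that the unstable trajectory of \(\eta_{13}\) in the face \(x_4=0\) converges to \(\xi_2\). In this face, \(\rho=x_3/x_1\) and \(w=x_2/x_3\) satisfy
\[
 \dot\rho=\rho(x_1-x_3+2x_2),\qquad
 \dot w=w(1000x_1x_3+x_2-2x_1-3x_3).
\]
Along the trajectory, \((\rho,w)\to(1,0)\) as \(t\to-\infty\). Since \(\dot\rho>0\) whenever \(\rho\leq1\), we have \(\rho>1\) throughout. While \(\rho\leq7\) and \(w\leq6\), we have \(x_3\geq x_1=(1+\rho+\rho w)^{-1}\geq1/50\), and so
\[
 \dot w\geq15wx_3,\qquad \dot\rho\leq14wx_3.
\]
Thus \(\rho-1\leq14w/15\) during this time, and \(w\) reaches \(6\) before \(\rho\) can reach \(7\). For \(w\geq6\), we have \(\dot w/w\geq x_2-5x_3\geq x_2/6\geq1/8\). Hence \(w\to\infty\), which proves the claim.

By symmetry, \eqref{eq:six} has the robust circuit
\begin{equation}\label{eq:circuit}
 \xi_1\to\eta_{13}\to\xi_2\to\eta_{24}\to\xi_3\to\eta_{13}\to\xi_4\to\eta_{24}\to\xi_1,
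\end{equation}
which contains four cycles. Let \(H\) be a section on \(\eta_{24}\to\xi_1\), so small that its intersection with the face \(x_3=0\) is attracted to \(\xi_1\). Take any sequence of interior points of \(H\) with \(y=Y_3\to\infty\). We apply Lemma~\ref{lem:pass}(b) and \eqref{eq:log} repeatedly, passing to subsequences.

The trajectories leave \(\xi_1\) along its only unstable trajectory, with
\[
 (Y_2,Y_4)=(y,3y)+O(1).
\]
During the passage through \(\eta_{13}\), the difference \(Y_4-Y_2\) changes by \(O(1)\). The limiting exit point therefore has \(x_4=0\), and so lies on \(\eta_{13}\to\xi_2\). There, \(Y_4=2y+O(1)\). By symmetry, the trajectories follow all of \eqref{eq:circuit}, and return to \(H\) with \(Y_3=16y+O(1)\), at points converging to its centre.

The sequence was arbitrary. So there is \(y_0\) such that every interior point of \(H\) with \(Y_3>y_0\) returns with \(Y_3\) at least doubled. Apply the preceding paragraph to the successive returns of such a point. They converge to the centre of \(H\), and the segments between them converge to \eqref{eq:circuit}. Thus the whole circuit is the \(\omega\)-limit set of an open set of points.

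Under a small perturbation, the saddle--sink connections persist and the eigenvalues change slightly. The choice of exit at each crossroads, and the growth of \(Y_3\) on returning to \(H\), follow from strict inequalities between eigenvalues. So the conclusion persists.

The example can also be placed in \(\R^4\) with \(\mathbb Z_2^4\) symmetry. The polynomial system
\[
 \dot u_j=u_j\bigl(1-|u|^2+\tfrac12f_j(u_1^2,\dots,u_4^2)\bigr)
\]
reduces to \eqref{eq:six} on its attracting unit sphere, with \(x_j=u_j^2\).

\subsubsection{An example with five equilibria}

Let \(q\), \(p\), and \(p'\) be the midpoints of \([\xi_3,\xi_4]\), \([\xi_1,\xi_3]\), and \([\xi_2,\xi_4]\). Near these points and \(\xi_3,\xi_4\), prescribe diagonal linear vector fields tangent to the faces. Take them to contract along the edge at each midpoint, with
\begin{gather*}
 q:\ f_1=f_2=1,\qquad p:\ (f_2,f_4)=(1,-1),\qquad p':\ (f_1,f_3)=(1,-1),\\
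 \xi_3:\ (f_1,f_2,f_4)=(-3,-1,1),\qquad \xi_4:\ (f_1,f_2,f_3)=(-1,-3,1).
\end{gather*}
Draw smooth arcs \(q\to p\), \(p\to\xi_3\), \(q\to p'\), and \(p'\to\xi_4\) in the open faces \(x_2=0\), \(x_4=0\), \(x_1=0\), and \(x_3=0\), respectively. Choose them to agree near their ends with trajectories of the linear fields. A partition of unity gives a smooth vector field, tangent to the faces, for which these arcs and the half-edges \(\xi_3\to q\) and \(\xi_4\to q\) are connections. They form the robust circuit
\[
 p\to\xi_3\to q\to p'\to\xi_4\to q\to p,
\]
which contains two cycles.

Up to \(O(1)\), trajectories near \(p\to\xi_3\) with \(Y_4=y\to\infty\) leave \(\xi_3\) with \((Y_1,Y_2)=(3y,y)\). They leave \(q\) towards \(p'\) with \(Y_1=2y\), and leave \(p'\) with \(Y_3=2y\). The second half of the circuit is symmetric, so they return with \(Y_4=4y+O(1)\). The argument used for \eqref{eq:six} now applies. This completes the proof of Theorem~\ref{thm:tet}.

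\subsection{The roles of smoothness and robustness}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item There is a \(C^1\), \(\mathbb Z_2^4\)-equivariant vector field in \(\R^4\) with a \(\Delta\)-clique network whose globally transverse eigenvalues are negative, such that every infinite sequence of its two cycles is followed by a trajectory asymptotic to the network.
\item For every infinite sequence of two symbols, there is a \(C^\infty\) vector field on the tetrahedron with a non-robust network of two cycles and three connections, and a trajectory asymptotic to it that follows the cycles in that sequence.
\end{enumerate}
\end{proposition}

If both cycles occur infinitely often, the limit set in either part is not a circuit.

\begin{proof}
(a) Choose a smooth function \(h\) with \(|h'|\leq1/2\) and \(h(y)=y^{1/3}\sin y^{1/3}\) for large \(y\). Let \(0\leq\chi\leq1\) be a smooth cut-off function, even in each coordinate, supported near \(\pm\xi_1\), and equal to \(1\) on a smaller neighbourhood. Consider
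\begin{align*}
 \dot x_1&=x_1(1-|x|^2-500x_2^2-x_3^2+x_4^2),\\
 \dot x_2&=x_2(1-|x|^2+x_1^2-x_3^2-x_4^2),\\
 \dot x_3&=x_3(1-|x|^2-x_1^2+x_2^2-x_4^2),\\
 \dot x_4&=x_4(1-|x|^2-2x_1^2+x_2^2+x_3^2)\big/\bigl(1-\chi(x)h'(-\log|x_4|)\bigr),
\end{align*}
where the denominator is \(1\) at \(x_4=0\). This field is \(C^1\), because \(h'\) and \(h''\) tend to zero at infinity. Its equilibria \(\xi_j\) are the unit vectors. In the plane of each pair \(j\to k\) among \(1\to2\), \(2\to3\), \(2\to4\), \(3\to4\), and \(4\to1\), we have \(\dot x_k=x_k(1-x_k^2)\), and \(x_j\) decays once \(x_k\) is near \(1\). So these connections exist, and form a \(\Delta\)-clique network. In the notation of \cite{GKP}, \(\nu_4=0\).

On a small section \(H\) of \(\xi_1\to\xi_2\), put \(s=Y_3-Y_4\), \(R=Y_4^{1/3}\), and \(m=\min\{Y_3,Y_4\}\). Let
\[
 D_\pm=\{R\geq R_0,\ R/4\leq\pm s\leq2R\}\subset H.
\]
Apply Lemma~\ref{lem:pass} to sequences in \(D_\pm\) with \(R\to\infty\). Since \(Y_3-Y_4\) changes by \(O(1)\) at \(\xi_2\), points of \(D_+\) follow \(\xi_2\to\xi_4\to\xi_1\), and points of \(D_-\) follow \(\xi_2\to\xi_3\to\xi_4\to\xi_1\). Up to \(O(1)\), the successive passage times are
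\[
 m,\ 500m,\ 500m\qquad\text{and}\qquad m,\ |s|,\ 500m+|s|,\ 500m+2|s|,
\]
respectively. Before the last passage, \(\chi\) is non-zero only for a bounded time. Where \(\chi=1\), the derivative of \(Y_4-h(Y_4)\) is a polynomial in \(x\), equal to \(2\) at \(\xi_1\). Writing \(T\) for the last passage time, and using primes for values on return to \(H\), we obtain in both cases
\[
 Y_3'=2T+s+O(1),\qquad Y_4'-h(Y_4')=2T+O(1).
\]
Therefore,
\begin{equation}\label{eq:rough}
 R'=10R+O(1/R),\qquad s'=s-R'\sin R'+O(1).
\end{equation}
The sequences were arbitrary. So, for large \(R_0\), these estimates are uniform on \(D_\pm\), and the return map is continuous there by transversality. Increasing \(R_0\) if necessary, \eqref{eq:rough} shows that the return lies in \(D_+\) when \(\sin R'\leq-1/2\), and in \(D_-\) when \(\sin R'\geq1/2\).

Take a compact curve in \(D_+\) or \(D_-\) along which \(R\) varies by at least \(1\). Along its image, \(R'\) varies by more than \(2\pi+1\). The image therefore contains a subcurve in \(D_+\), and another in \(D_-\), along each of which \(R'\) varies by at least \(1\). Nested parameter intervals now give an orbit visiting \(D_+\) and \(D_-\) in any prescribed order. Along it \(R\to\infty\), so the trajectory is asymptotic to the network.

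(b) Choose affine coordinates \((u,v,z)\) in which the tetrahedron lies in \(z\geq0\), and the closed unit disc in \(z=0\) lies in an open face. Near this disc, take
\[
 \dot u=1-u^2-3v^2,\qquad\dot v=2uv,\qquad\dot z=-uz.
\]
The hyperbolic saddles \((\pm1,0,0)\) are joined by a diameter and two semicircles, forming two cycles. The functions \(v(1-u^2-v^2)\) and \(vz^2\) are conserved. Thus a trajectory starting at \((0,v,z)\), with \(v\neq0\) and \(z\) small, follows the cycle selected by the sign of \(v\). It stays at height at most \(z\), and returns to its starting point.

Given a sequence of signs, set \(v_n=\pm e^{-n^2}\). These numbers decay faster than every power of \(2^{-n}\). So there is a smooth function \(\psi\), flat at \(0\), with \(\psi(2^{-n})=v_{n+1}-v_n\). Take two successive flow boxes around the diameter, just before \(u=0\). In flow-box coordinates, add the fields \(\psi(z)\partial_v\) and \(-(\log2)z\partial_z\), respectively, each multiplied by a bump function of the flow coordinate with integral \(1\), and cut off away from the diameter. The flow in the face is unchanged, and the return map near the origin becomes
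\[
 (v,z)\mapsto(v+\psi(z),z/2).
\]
The points \((v_n,2^{-n})\), \(n\geq n_0\), form the required orbit, where \(n_0\) is independent of the signs.
\end{proof}

\section{Generalisation to arbitrary limit sets in the boundary}\label{sec:generic}

In this section, we no longer assume that the limit set lies in a finite or robust network. For example, it might lie in a two-dimensional set of connections.

Call a path of edge connections between two vertices \textit{resonant} if \(\mathbf c\), \(\mathbf e\), and all successive images of \(\mathbf c\) under the matrices \eqref{eq:mat} are positive, and \(M\mathbf c\) is parallel to \(\mathbf e\). This plays the role of the infinitesimal saddle connections in \cite{ACR}.

\begin{theorem}\label{thm:generic}
Let \(F\) be a \(C^2\) vector field on \(P\), tangent to the faces, such that
\begin{enumerate}[label=\normalfont(\Roman*)]
\item all equilibria and periodic orbits in \(\partial P\) are hyperbolic;
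\item no trajectory in an open face joins two saddles of that face, equal or distinct; and
\item no path is resonant.
\end{enumerate}
If the \(\omega\)-limit set \(\Omega\) of an interior trajectory lies in \(\partial P\), then it is an equilibrium, a periodic orbit, or a circuit that is robust for \(F\) or for \(-F\). On the tetrahedron, \(\Omega\) contains at most four cycles, and at most one for a replicator equation.
\end{theorem}

Conditions (I) and (II) are the usual Kupka--Smale conditions on the faces. Condition (III) is also generic. Indeed, for a resonant path, increasing \(c_l\) at the initial vertex strictly increases the ratio of the first entry of \(M\mathbf c\) to the second. This is because the matrices \eqref{eq:mat} preserve the order of positive directions, and any later passage through that vertex changes the ratio in the same sense. So each of the countably many paths is resonant only on a nowhere dense set of eigenvalues.

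\begin{proof}
Let \(x(t)\) be the trajectory, and suppose that \(\Omega\) is not an equilibrium or a periodic orbit.

\textit{Step 1: \(\Omega\) consists of saddles and connections.}
We use the Butler--McGehee lemma \cite{BW}: if a hyperbolic equilibrium or periodic orbit \(K\) is a proper subset of \(\Omega\), then \(\Omega\) meets both \(W^s(K)\setminus K\) and \(W^u(K)\setminus K\). Thus all equilibria in \(\Omega\) are saddles. Since \(\Omega\subset\partial P\), a set \(K\) in an open face cannot be attracting or repelling within that face. So \(\Omega\) contains no periodic orbit, and its equilibria in open faces are saddles of those faces.

Suppose that \(y\in\Omega\) lies in an open face and \(\omega(y)\) is not an equilibrium. By the Poincar\'e--Bendixson theorem and (II), \(\omega(y)\) is the boundary of the face, which is then a cycle attracting within the face. Every trajectory of \(\Omega\) in the open face must therefore have a saddle in the open face as its \(\alpha\)-limit set. Apply this first to \(y\), and then to a stable separatrix of \(\alpha(y)\) in \(\Omega\). We obtain a contradiction to (II). The argument for \(\alpha(y)\) is symmetric.

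The trajectory \(x(t)\) leaves a small neighbourhood of each equilibrium at arbitrarily late times. So, whenever \(t_k\to\infty\) and \(x(t_k)\) converges to a point on a connection, Lemma~\ref{lem:pass}(b) and a diagonal argument extend that connection, forwards or backwards, to an infinite path in \(\Omega\). Its finite parts are realised by segments of \(x\).

\textit{Step 2: in a realisable path, no source connection comes after a sink connection.}
Otherwise, take such a pair \(a,b\) as close together as possible. By (II), every face connection is of at least one of the two types, so only edge connections lie between them. There is at least one, since an equilibrium cannot be a sink in one face and a source in another. The path between them starts and ends at vertices, and \(\sigma(a)\) and \(\tau(b)\) are finite.

By \eqref{eq:lim}, the direction of \(Y^k\) tends to that of \(\mathbf c\), and \(M\mathbf c\) is parallel to \(\mathbf e\). All successive images of \(\mathbf c\) are non-negative. If they are positive, the path is resonant. If not, \eqref{eq:mat} shows that the part of the path before the first zero entry is resonant. Both cases contradict (III).

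Consequently, if a realisable path has face connections, then the first is a source connection or the last is a sink connection. By Proposition~\ref{prop:cross}, no two realisable paths cross.

\textit{Step 3: \(\Omega\) contains finitely many connections.}
Call a connection \textit{free} if it is both a source and a sink connection. Only finitely many connections are not free, since each of these lies in an edge or is a separatrix of a saddle of a face. Suppose that \(\Omega\) contains a free connection \(\delta\), and extend it forwards. By Step~2, no later connection is free. Lemma~\ref{lem:count} shows that this path eventually repeats a circuit \(\cyc\subset\Omega\), which contains no source connection. There are two cases.

First, suppose that \(\cyc\) contains a sink connection \(\gamma\). The continuation of a realisable path after a sink connection depends only on the end point of that connection. Indeed, that point has one outgoing connection. If a path of edge connections follows, \eqref{eq:lim} gives \(Y^k=T_k\mathbf c+O(1)\), with \(T_k\to\infty\). At each subsequent choice, \(\tau(b)\) is infinite by Step~2, and its sign is that of \(\det(\mathbf e,M\mathbf c)\). This determines \(b\). The next face connection is again a sink connection, so the argument repeats.

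Take a small section \(H_\gamma\) whose intersection with the face is attracted to the end of \(\gamma\). Every sequence of visits of \(x\) to \(H_\gamma\), at times tending to infinity, has a subsequence that goes on to follow \(\cyc\), and returns at points converging to \(z_\gamma\). Hence all successive returns converge to \(z_\gamma\), and \(\Omega=\cyc\). This contradicts \(\delta\subset\Omega\).

Second, suppose that \(\cyc\) consists of edge connections. It is then a cycle, and our path contains \(a\gamma_1\dots\gamma_m\), where \(\cyc=\gamma_1\dots\gamma_m\) and \(a\) is not in \(\cyc\). Let \(S\) be the component of \(\partial P\setminus\cyc\) containing \(a\), and put \(D(y)=\operatorname{dist}(y,\partial P\setminus S)\). Choose \(\varepsilon>0\) smaller than the value of \(D\) at each equilibrium in \(S\), and smaller than its supremum on \(a\) and on each non-free connection in \(S\).

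Take \(t_k\to\infty\) with \(x(t_k)\to z_{\gamma_m}\), and let \(s_k\) be the first later time with \(D(x(s_k))=\varepsilon\). This exists because \(a\subset\Omega\). Along a subsequence, \(x(s_k)\) converges to a point on a connection \(b\subset S\). Extend backwards from the times \(s_k\). Either we reach the times \(t_k\), and so \(\gamma_m\), after finitely many passages, or we obtain an infinite backward path realised within \([t_k,s_k]\).

In the latter case, all connections before \(b\) satisfy \(D\leq\varepsilon\). Those in \(S\) are therefore free, and by Step~2 there is at most one of them. So the backward path either contains a connection on the other side of \(\cyc\), or eventually runs around \(\cyc\). In every case, there is a realisable path that ends with \(b\), and starts with \(\gamma_m\) or on the other side of \(\cyc\). By Lemma~\ref{lem:jordan} with all arcs reversed, one of its subpaths crosses a subpath of \(a\gamma_1\dots\gamma_m\). This contradicts Step~2.

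\textit{Step 4: conclusion.}
We now know that \(\Omega\) is a finite union of connections and equilibria, and that realisable paths do not cross. The proof of Theorem~\ref{thm:main}(b) shows that \(\Omega\) is a circuit, all of whose repetitions are realisable. By Step~2, it cannot contain both a sink connection and a source connection. It is therefore robust for \(F\) or for \(-F\). The last statement follows from section~\ref{sec:upper}, since the negative of a replicator vector field is again one.
\end{proof}

\section{Discussion}\label{sec:disc}

Two facts restrict the dynamics near a robust network on a three-dimensional polytope: the paths followed by trajectories cannot cross, and the network lies on a sphere. Together, they supply the general argument that Brannath expected. What they force is a circuit, which is a single cycle unless it passes twice through a crossroads. On the tetrahedron, such circuits occur robustly with five equilibria, and with quadratic payoffs as in \eqref{eq:six}, but not with linear payoffs.

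Resonant eigenvalues require more than the transition matrices. In Lemma~\ref{lem:mono}, the order of trajectories at a resonance is decided by terms of order one in logarithmic coordinates. For a \(C^1\) vector field, the error can be unbounded. Proposition~\ref{prop:sharp}(a) shows that it can then produce every itinerary, even near the \(\Delta\)-clique network.

We leave two questions open. The first is whether Theorem~\ref{thm:main}(b) holds for non-robust networks of analytic vector fields, since the example in Proposition~\ref{prop:sharp}(b) uses a flat perturbation. The second is which limit sets with infinitely many connections occur at resonances. Theorem~\ref{thm:main} allows all resonances but concerns finite networks, while Theorem~\ref{thm:generic} allows all boundary limit sets but excludes resonances.

\appendix
\section{Estimates for passages}\label{app}

In this appendix, we prove Lemma~\ref{lem:pass}. Split \(x-p=(x_s,x_u)\) into stable and unstable components, with adapted norms. There are \(\beta>0\) and a closed neighbourhood \(B\) of \(p\) in which
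\[
 \frac{d}{dt}|x_u|\geq\beta|x_u|\ \text{ if }|x_u|\geq|x_s|,\qquad
 \frac{d}{dt}|x_s|\leq-\beta|x_s|\ \text{ if }|x_s|\geq|x_u|.
\]
This needs only that the nonlinear terms are \(o(|x-p|)\). Along a segment in \(B\), the quantity \(\max\{|x_s|,|x_u|\}\) therefore first decays and then grows, each at rate at least \(\beta\). So \eqref{eq:est} holds for all segments in \(B\). With a larger \(C\), it holds for segments that lie in \(B\) apart from initial and final intervals of bounded length.

For (a), split the integral at \(T_k/2\). On each half, use \eqref{eq:est}, continuous dependence on the end point, and dominated convergence.

For (b), let \(T_k\) be the first exit time from \(B\) after the given time. Continuous dependence gives \(T_k\to\infty\). Along a subsequence, the exit points converge to some \(z'\in\partial B\). Its backward trajectory stays in \(B\), so \(z'\in W^u(p)\setminus\{p\}\). The estimate \eqref{eq:est} holds, and is preserved when a constant is added to \(T_k\).

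For (c), there are finitely many strings of length at most \(L\). It suffices to show that a string is realisable if it occurs for segments within distance \(\delta_k\to0\) of \(\net\). Their intersections with the sections are transverse and close to the centres. After a small change of initial conditions, we may therefore assume that the segments are interior.

Consider the parts \(x^k(t)\), \(0\leq t\leq T_k\), between consecutive visits to \(H_\gamma\) and \(H_{\gamma'}\). Their end points converge to \(z_\gamma\) and \(z_{\gamma'}\). Also \(T_k\to\infty\), since the forward trajectory of \(z_\gamma\) meets no further section. Suppose that \(t_k\to\infty\) and \(T_k-t_k\to\infty\). Every limit point of \(x^k(t_k)\) lies in \(\net\). It cannot lie on a connection, because the segments would then meet a section within bounded time of \(t_k\). So it is an equilibrium.

Hence, apart from initial and final intervals of bounded length, the segments lie in small disjoint neighbourhoods of the equilibria. By connectedness, they lie in just one of these. Its equilibrium is both the end of \(\gamma\) and the start of \(\gamma'\), and \eqref{eq:est} holds. Thus the segments form a passage, which proves (c). \qed

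\end{document}
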